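# One random vector suffices: a short proof of the lattice rate for two-way relaying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson, Narayanan, Pfister and Sprintson proved that nested lattice codes with lattice decoding achieve every exchange rate below $\frac12\log(\frac12+\mathrm{SNR})$ on the Gaussian two-way relay channel. We give a short, self-contained proof for their exact scheme, with Voronoi shaping, uniform dithers, second moment $P$ and nearest-point decoding. Both lattices are built from a single random real vector. The only fact needed about them is one elementary first-moment bound, which we prove. The same bound gives their second theorem, on minimum-angle decoding.

## 1. Introduction

### The problem and the scheme

Two nodes wish to exchange $k$ bits each through a relay. They first transmit $X_1,X_2\in\mathbb R^n$ simultaneously, and the relay receives $X_1+X_2+Z$, where $Z\sim\mathcal N(0,\sigma^2I_n)$. The relay then transmits a vector in $\mathbb R^n$, which each node receives in Gaussian noise of the same variance. Every transmitted vector must satisfy $\mathbb E\|X\|^2\le nP$. An exchange rate $R$ is *achievable* if this can be done with $k/n\to R$ and error probability tending to $0$.

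Logarithms are to base 2. We write $|A|$ for volume, $\#A$ for cardinality, and $B_r$ for the closed ball of radius $r$ about the origin.

For a lattice $\Lambda$, let $x\bmod\Lambda$ be the shortest vector in $x+\Lambda$, with ties broken lexicographically. These vectors form the Voronoi cell $\mathcal V$, whose volume $V$ is the covolume of $\Lambda$. The *second moment* of $\Lambda$ is $\frac1n\mathbb E\|X\|^2$, for $X$ uniform on $\mathcal V$. The open cell
$$\mathcal V^\circ=\{x:\|x\|<\|x+\lambda\|\text{ for all }\lambda\in\Lambda\setminus\{0\}\}$$
is convex, since it is an intersection of half-spaces. Subscripts $c$ and $f$ refer to a coarse and a fine lattice, $\Lambda_c\subseteq\Lambda_f$.

We describe the scheme of [1] for $\ell$ senders. The uplink is the case $\ell=2$, and $\ell=1$ will serve for the downlink.

Sender $i$ has a message $t_i\in\Lambda_f\cap\mathcal V_c$ and transmits
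$$X_i=(t_i-D_i)\bmod\Lambda_c .$$
The dithers $D_i$ are independent, uniform on $\mathcal V_c$, and known to everyone. Whatever the messages, the $X_i$ are therefore independent and uniform on $\mathcal V_c$.

The receiver observes $Y=\sum_iX_i+Z$. With $\alpha=\ell P/(\ell P+\sigma^2)$, it rounds $(\alpha Y+\sum_iD_i)\bmod\Lambda_c$ to the nearest point of $\Lambda_f$ and reads the result modulo $\Lambda_c$. We have
$$\alpha Y+\sum_iD_i\equiv\sum_it_i+W\pmod{\Lambda_c},\qquad W:=\alpha Z-(1-\alpha)\sum_iX_i .$$
So the receiver obtains $(\sum_it_i)\bmod\Lambda_c$ whenever $W\in\mathcal V_f^\circ$.

**Theorem 1.** *Fix $P,\sigma^2>0$, an integer $\ell\ge1$, and $0<R<\frac12\log(\frac1\ell+\frac P{\sigma^2})$. For all large $n$ and every integer $1\le M\le2^{nR}$, there are lattices $\Lambda_c\subseteq\Lambda_f\subset\mathbb R^n$ such that $\Lambda_f/\Lambda_c$ is cyclic of order $M$, the second moment of $\Lambda_c$ is exactly $P$, and*
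$$\Pr(W\notin\mathcal V_f^\circ)=O\big(n^{-1/(\ell+1)}\big).$$

The case $\ell=2$ gives Theorem 4 of [1]. The main theorem of that paper follows at once.

**Corollary 2** ([1, Theorem 5]). *Every exchange rate $0<R<\frac12\log(\frac12+\frac P{\sigma^2})$ is achievable by the nested lattice scheme with lattice decoding.*

*Proof.* Take $M=2^{\lfloor nR\rfloor}$ and identify the messages with $\mathbb Z/M\mathbb Z$. By Theorem 1 with $\ell=2$, the relay learns the sum of the two messages. It broadcasts the sum using the code for $\ell=1$ and a fresh dither. Each node subtracts its own message. All transmissions have power $P$, and each of the three decodings fails with probability tending to $0$, uniformly over the messages. ∎

### Previous proofs

The proof in [1] adapts the analysis of Erez and Zamir [2]. It uses a coarse lattice that is both good for covering and Poltyrev-good [3], a Gaussian bound on the density of $W$, and error exponents for the fine lattice. The generalizations by Nazer and Gastpar [4] and by Nam, Chung and Lee [5] rest on the same foundation.

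The simplest earlier proof we know for this scheme comes from Ordentlich and Erez [6]. They lift random nested linear codes over $\mathbb F_p$ by Construction A, and then prove three separate results:

1. The lattices are good for mean-square quantization.
2. They are good for coding against "semi norm-ergodic" noise.
3. Mixtures of noise and dithers from good quantizers are semi norm-ergodic.

Other simplifications change the scheme. Qi, Feng and Huang [7] use discrete dithers and discard high-power points. Campello, Dadush and Ling [8] treat one sender, use non-uniform signalling, and take an AWGN-good lattice as given. Lim et al. [9] obtain the rate by joint typicality coding, using a Markov lemma for linear codes and a quantization argument.

For a single lattice, Ordentlich [11] recently gave short proofs of quantization and coding bounds. They use Siegel's mean value theorem and a Jensen argument of Ordentlich, Regev and Weiss [10]. Theorem 1 requires more: the lattices must be nested, and the noise $W$ itself depends on them.

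### What is new

The rate is that of [1]. Our contribution is the proof, which rests on two observations.

* **Nesting is obtained by multiplying one generator by $M$.** We generate $\Lambda_f$ from a fixed grid in a hyperplane and one random real vector. Multiplying that vector by $M$ gives $\Lambda_c$, a random lattice of the same kind. One counting lemma then serves both lattices, for every integer $M$.
* **It is enough that most of the coarse cell lies in a ball of slightly larger volume.** We can then replace the $X_i$ by uniform points of that ball at small cost. This one step removes the dependence of the noise on the lattices and reduces its concentration to Chebyshev's inequality.

The proof needs no finite fields, Construction A, covering theorem, Siegel's theorem or error exponents. It does not even need the formula for the volume of a ball.

Several ingredients are borrowed, and all are proved below. Averaging over one generator is a classical route to the Minkowski–Hlawka theorem [12]. Step 1 is the Jensen argument of [10, proof of Proposition 3.6]. Step 3 adapts density comparisons that [2] and [13, Appendix B] make for covering-good lattices. The doubling argument in Step 4 is standard; see [14].

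## 2. The counting lemma

Fix $n\ge2$ and $L,h>0$. For $v\in\mathbb R^{n-1}$, define
$$\Lambda(v,h)=\{(jv+Lz,\ jh):j\in\mathbb Z,\ z\in\mathbb Z^{n-1}\}.$$
This lattice has covolume $V=L^{n-1}h$ and depends only on $v$ modulo $L\mathbb Z^{n-1}$. We choose $v$ uniformly modulo $L\mathbb Z^{n-1}$. Then $jv$ is also uniform for every integer $j\ne0$.

**Lemma 3.** *Let $B$ be a ball of radius at most $L/4$, and fix $x\in B$. The expected number of points of $x+\Lambda(v,h)$ in $B$, other than $x$, is at most*
$$\frac{|B|}{V}+2^{1-n}.$$

*Proof.* Layer $j$ of $x+\Lambda(v,h)$ lies in the horizontal hyperplane at height $x_n+jh$. Layer $0$ has no point in $B$ except $x$, because $B$ has diameter less than $L$.

Every other layer is a uniformly shifted copy of $L\mathbb Z^{n-1}$. It therefore has on average $A_j/L^{n-1}$ points in $B$, where $A_j$ is the $(n-1)$-dimensional volume of the slice of $B$ at that height.

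A vertical chord of $B$ of length $t$ meets at most $t/h+1$ of the hyperplanes. Integrate this bound over the projection of $B$, which lies in a cube of side $L/2$. This gives
$$\sum_jA_j\le |B|/h+(L/2)^{n-1}.$$
Divide by $L^{n-1}$. ∎

We also use an identity valid for every lattice $\Lambda$ and every ball $B$ centred at the origin:
$$\int_B\frac{dx}{\#((x+\Lambda)\cap B)}=|\mathcal V\cap B|.\tag{1}$$
To see it, cut $B$ along the translates of $\mathcal V$ and move the pieces into $\mathcal V$. Each coset that meets $B$ receives total weight $1$. A coset meets $B$ exactly when its shortest vector lies in $B$.

## 3. Proof of Theorem 1

Put
$$N=\alpha^2\sigma^2+(1-\alpha)^2\ell P=\frac{\ell P\sigma^2}{\ell P+\sigma^2},\qquad\text{so that}\qquad\frac PN=\frac1\ell+\frac P{\sigma^2}.$$
By hypothesis we can fix $P'<P$ and $N'>N$ with $2^{2R}<P'/N'$. Let
$$r=\sqrt{nP'},\qquad s=\sqrt{nN'},\qquad K=n^{1/(\ell+1)},\qquad L=4r.$$
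Then $s<r$, and $M(s/r)^n$ is exponentially small in $n$.

For uniform $v$, take
$$\Lambda_f=\Lambda(v,h),\qquad\Lambda_c=\Lambda(Mv,Mh),\tag{2}$$
with $h$ chosen so that $V_c=MV_f=|B_r|/K$. The lattice $\Lambda_c$ consists of every $M$-th layer of $\Lambda_f$, so the quotient is cyclic of order $M$. Since $Mv$ is uniform, Lemma 3 applies to both lattices.

**Step 1. Most of the coarse cell lies in $B_r$.** Let
$$\delta(v)=\Pr(X_1\notin B_r\mid v)=1-|\mathcal V_c\cap B_r|/V_c .$$
For $x\in B_r$, Lemma 3 gives $\mathbb E\,\#((x+\Lambda_c)\cap B_r)\le K+2$. By (1) and Jensen's inequality,
$$\mathbb E\,|\mathcal V_c\cap B_r|\ge\frac{|B_r|}{K+2}=\frac K{K+2}V_c .$$
Hence $\mathbb E\,\delta\le2/K$.

**Step 2. Decoding succeeds for inputs uniform on $B_r$.** Let $U_1,\dots,U_\ell$ be uniform on $B_r$, independent of each other and of $(v,Z)$. Put
$$W^*=\alpha Z-(1-\alpha)\sum_iU_i,\qquad\eta(v)=\Pr(W^*\notin\mathcal V_f^\circ\mid v).$$
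Since $\|U_i\|^2\le nP$, rotation invariance gives $\mathbb E\langle U_i,y\rangle^2\le P\|y\|^2$ for every $y$. So each of
$$\langle U_i,Z\rangle,\qquad\langle U_i,U_j\rangle\ \ (i\ne j),\qquad\|Z\|^2-n\sigma^2$$
has second moment $O(n)$. Expanding the square gives $\|W^*\|^2\le nN+\xi$ with $\mathbb E\,\xi^2=O(n)$. By Chebyshev's inequality,
$$\Pr(\|W^*\|^2>nN')=O(1/n).\tag{3}$$

If $W^*$ lies in $B_s$ and no other point of $W^*+\Lambda_f$ does, then $W^*\in\mathcal V_f^\circ$. Since $W^*$ is independent of $v$, we may condition on it and apply Lemma 3. As $|B_s|/V_f=KM(s/r)^n$, we get
$$\mathbb E\,\eta\le\Pr(W^*\notin B_s)+KM(s/r)^n+2^{1-n}=O(1/n).$$

**Step 3. Transfer to the true inputs.** Fix $v$. The density of $(X_1,\dots,X_\ell)$ is at most $V_c^{-\ell}=K^\ell|B_r|^{-\ell}$. On $(B_r)^\ell$, this bound is $K^\ell$ times the density of $(U_1,\dots,U_\ell)$. The complement of $(B_r)^\ell$ has probability at most $\ell\delta(v)$. Therefore
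$$\Pr(W\notin\mathcal V_f^\circ\mid v)\le\ell\,\delta(v)+K^\ell\eta(v).$$
By Steps 1 and 2, the right side has mean $O(1/K+K^\ell/n)=O(1/K)$. Fix a $v$ for which it is at most its mean. For this $v$, both $\Pr(W\notin\mathcal V_f^\circ)$ and $\delta$ are $O(1/K)$.

**Step 4. Power.** For large $n$ we have $\delta<1/2$. Let $x\in\mathcal V_c$. Both $X_1$ and $(x-X_1)\bmod\Lambda_c$ are uniform on $\mathcal V_c$, so with positive probability both lie in $B_r$. Their sum lies in $x+\Lambda_c$, whose shortest vector is $x$. Hence $\|x\|\le2r$. It follows that, for large $n$,
$$\mathbb E\|X_1\|^2\le(1-\delta)r^2+4\delta r^2=(1+3\delta)nP'\le nP.$$

This already meets the power constraint. To make the second moment exactly $P$, dilate both lattices by the appropriate factor $\rho\ge1$. In the original scale, this replaces $Z$ by $Z/\rho$. With $S=\sum_iX_i$, the point $\alpha Z/\rho-(1-\alpha)S$ lies on the segment joining the two points $\pm\alpha Z-(1-\alpha)S$. Each endpoint is distributed as $W$, and $\mathcal V_f^\circ$ is convex. So the dilation at most doubles $\Pr(W\notin\mathcal V_f^\circ)$. ∎

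This completes the proof of the main theorem.

## 4. Minimum-angle decoding

Theorem 6 of [1] attains the same rate with spherical codebooks and no dither. Its proof there is a separate argument with four appendices. It also follows from Lemma 3.

Let $B=B_{\sqrt{nP}}$. Given a lattice $\Lambda_f$ and fixed shifts $a_1,a_2$, node $i$ sends a uniformly chosen point of
$$\mathcal C_i=(a_i+\Lambda_f)\cap B.$$
For $0<\gamma<2P$, define the shell
$$T=\{x:n(2P-\gamma)\le\|x\|^2\le n(2P+\gamma)\}.$$
The *minimum-angle decoder* outputs the point of $(a_1+a_2+\Lambda_f)\cap T$ that makes the smallest angle with the received vector $Y$.

**Theorem 4** ([1, Theorem 6]). *Let $0<R<\frac12\log(\frac12+\frac P{\sigma^2})$, and let $\gamma>0$ be sufficiently small. For large $n$ there are $\Lambda_f,a_1,a_2$ with $\#\mathcal C_i\ge2^{nR}$ such that the minimum-angle decoder finds the sum of the two codewords with probability tending to $1$. The exchange rate $R$ is achievable with this decoder.*

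*Proof.* Take $\ell=2$, with $\alpha$ and $N$ as before. Fix $R<R_1<R_2$ and $N'>N$ with $2^{2R_2}<P/N'$, and put $s=\sqrt{nN'}$. Use the random pair (2) with
$$L=4\sqrt{nP},\qquad V_f=2^{-nR_1}|B|,\qquad M=\lfloor2^{nR_2}\rfloor.$$
Let $w=\sqrt n\,(\sqrt{2P+\gamma}-\sqrt{2P-\gamma})$ be the width of $T$. Take $\gamma$ small enough that $(s-w)/\sqrt n>\sqrt N$.

As in the sampling lemma of [8], we draw the codewords first. Let $U_1,U_2$ be uniform on $B$, independent of each other and of $(v,Z)$. Set
$$a_i=U_i\bmod\Lambda_f,\qquad S=U_1+U_2,\qquad Y=S+Z,\qquad W^*=\alpha Y-S.$$
Given $(v,a_1,a_2)$, the $U_i$ are independent and uniform on the $\mathcal C_i$. Each of the following events has probability tending to $1$.

**(a)** $S\in T$. Indeed, $\Pr(\|U_i\|\le t\sqrt{nP})=t^n$ for $0<t<1$, and $\mathbb E\langle U_1,U_2\rangle^2=O(n)$.

**(b)** $\|W^*\|\le s-w$, and $W^*$ is the only point of $W^*+\Lambda_f$ in $B_s$. This follows from the argument for (3) and from Lemma 3, since $|B_s|/V_f=2^{nR_1}(N'/P)^{n/2}\to0$.

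**(c)** Each $U_i$ is the only point of $U_i+\Lambda_c$ in $B$. This follows from Lemma 3, since $|B|/V_c=2^{nR_1}/M\to0$.

**(d)** Each $\#\mathcal C_i\ge2^{nR}$. This follows from Markov's inequality, since (1) gives $\mathbb E[1/\#\mathcal C_i]\le V_f/|B|=2^{-nR_1}$.

Fix $(v,a_1,a_2)$ for which (a)–(d) hold together with conditional probability tending to $1$. Event (d) is determined by this choice, so it holds.

Assume (a) and (b). Suppose that $S'\in(S+\Lambda_f)\cap T$ makes an angle with $Y$ no larger than $S$ does. Rescaling $S'$ to length $\|S\|$ moves it by at most $w$, and gives a point at least as close to $\alpha Y$ as $S$ is. Hence
$$\|\alpha Y-S'\|\le\|W^*\|+w\le s.$$
But $\alpha Y-S'\in W^*+\Lambda_f$, so (b) forces $S'=S$. The relay thus decodes $S$.

The relay now broadcasts the class of $S-a_1-a_2$ in $\Lambda_f/\Lambda_c$, which takes $M\le2^{nR_2}$ values. It may use any single-user code of this size with vanishing maximal error probability, such as that of Theorem 1 with $\ell=1$. Node 1 subtracts $U_1$ and learns the coset $U_2+\Lambda_c$, which determines $U_2$ by (c). Node 2 does likewise.

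To have exactly $2^{\lfloor nR\rfloor}$ messages per node, pass to independent, uniformly random subsets of the $\mathcal C_i$ of that size. The expected error probability is unchanged, so some choice of subsets works. ∎

## References

[1] M. P. Wilson, K. Narayanan, H. D. Pfister and A. Sprintson, Joint physical layer coding and network coding for bi-directional relaying, arXiv:0805.0012 (2008); *IEEE Trans. Inf. Theory* 56 (2010), 5641–5654. Theorem numbers refer to the arXiv text.

[2] U. Erez and R. Zamir, Achieving ½ log(1+SNR) on the AWGN channel with lattice encoding and decoding, *IEEE Trans. Inf. Theory* 50 (2004).

[3] U. Erez, S. Litsyn and R. Zamir, Lattices which are good for (almost) everything, *IEEE Trans. Inf. Theory* 51 (2005).

[4] B. Nazer and M. Gastpar, Compute-and-forward: harnessing interference through structured codes, *IEEE Trans. Inf. Theory* 57 (2011); arXiv:0908.2119.

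[5] W. Nam, S.-Y. Chung and Y. H. Lee, Capacity of the Gaussian two-way relay channel to within ½ bit, *IEEE Trans. Inf. Theory* 56 (2010).

[6] O. Ordentlich and U. Erez, A simple proof for the existence of "good" pairs of nested lattices, *IEEE Trans. Inf. Theory* 62 (2016); arXiv:1209.5083.

[7] R. Qi, C. Feng and Y.-C. Huang, A simpler proof for the existence of capacity-achieving nested lattice codes, *Proc. IEEE Information Theory Workshop*, 2017.

[8] A. Campello, D. Dadush and C. Ling, AWGN-goodness is enough: capacity-achieving lattice codes based on dithered probabilistic shaping, *IEEE Trans. Inf. Theory* 65 (2019); arXiv:1707.06688.

[9] S. H. Lim, C. Feng, A. Pastore, B. Nazer and M. Gastpar, A joint typicality approach to algebraic network information theory, arXiv:1606.09548.

[10] O. Ordentlich, O. Regev and B. Weiss, Bounds on the density of smooth lattice coverings, arXiv:2311.04644.

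[11] O. Ordentlich, The Voronoi spherical CDF for lattices and linear codes: new bounds for quantization and coding, arXiv:2506.19791.

[12] H. Davenport and C. A. Rogers, Hlawka's theorem in the geometry of numbers, *Duke Math. J.* 14 (1947). See also C. A. Rogers, *Packing and Covering*, Cambridge University Press, 1964.

[13] O. Ordentlich and Y. Polyanskiy, Optimal quantization for matrix multiplication, arXiv:2410.13780.

[14] V. Guruswami, D. Micciancio and O. Regev, The complexity of the covering radius problem, *Computational Complexity* 14 (2005).
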